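\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Open Question}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\l{\lambda}
\def\ep{\varepsilon}
\def\db{\bar\partial}
\def\sap{\sigma_{\mathrm{ap}}}
\def\Re{\operatorname{Re}}

\begin{document}

\title{Resolvent estimates for extensions of closed operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed operator $A$ on a Banach space has an extension $B$, on a larger Banach space, whose spectrum is the approximate point spectrum of $A$. The commutant of $A$ extends isometrically, and the resolvent of $B$ can be estimated. If $\delta(\l)$ is a lower bound for $\l-A$, the estimate is given by any non-negative solution of $\Delta u\ge\delta^{-2}$, and a converse theorem shows that such solutions cannot be avoided. A lower bound $c$ on the imaginary axis yields a resolvent bound $C/c$ there, with $C$ absolute. For a bounded operator, a lower bound $c\le1$ on the unit circle yields a hyperbolic extension with resolvent bound $12/c$. These results answer two questions of Batty and Geyer and one of Batty and Tomilov.
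\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a closed operator on a Banach space $X$, and put
$$
m_A(\l)=\inf\{\|(\l-A)x\| : x\in D(A),\ \|x\|=1\}\qquad(\l\in\C).
$$
If $B$ extends $A$ to a larger Banach space and $\l\in\rho(B)$, then $\|R(\l,B)\|\ge1/m_A(\l)$. So no extension removes a point of $\sap(A)=\{m_A=0\}$ from the spectrum. For bounded operators, the method of Arens \cite{Are} removes any one other point with the optimal bound, and a theorem of Read \cite{Rea84}, \cite{Rea88} removes all of them at once. Batty and Geyer \cite[Theorems 3.2 and 4.1]{BG} carried both results over to semigroup generators.

\begin{theorem}\label{BG}
Let $A$ generate a $C_0$-semigroup on $X$.
\begin{enumerate}[\rm(a)]
\item If $m_A(0)\ge c>0$, then $A$ extends to an invertible generator $B$ on a Banach space $Y\supseteq X$, with $\|B^{-1}\|\le c^{-1}$ and $\sigma(B)\subseteq\sigma(A)$.
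\item $A$ extends to a generator $B$ on a Banach space $Y\supseteq X$, with $\sigma(B)=\sap(A)$.
\end{enumerate}
In each case $D(B)\cap X=D(A)$, and the commutant of $A$ extends to $Y$ by an isometric unital homomorphism.
\end{theorem}

The semigroup is used in the proofs to show that a certain pseudo-resolvent is injective. Beyond that class, \cite[Proposition 3.5]{BG} gives a form of (a) for once integrated semigroups, in which $X$ is only continuously embedded.

Part (b) comes with no estimate for the resolvent, and this led to two questions. The first \cite[Open Question 4.2]{BG} concerns a bounded operator $U$ with $m_U\ge c$ on the unit circle $\T$. It asks for an explicit bound on $\T$ for the resolvent of some extension of the same norm. A bound $a\|U\|^{b/c}$ was conjectured, on the evidence of weighted shifts \cite{Gey}. The second \cite[Open Question 4.4]{BG} asks whether a generator with $m_A\ge c$ on $i\R$ extends to a generator whose resolvent is bounded on $i\R$. This was known on Hilbert spaces. The other quantitative results that we know concern the inverse of a single operator; see Badea and M\"uller \cite{BM}, and Madani's construction as developed by Haak and Kunstmann \cite{HK}. Bollob\'as \cite{Bol} showed that optimal bounds for two commuting inverses may be incompatible.

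In this paper we prove both parts of Theorem \ref{BG} for all closed operators (Theorem \ref{point} and Corollary \ref{read}), and we make (b) quantitative. Our main result is Theorem \ref{main}. If $0\le\delta\le m_A$, $\delta$ is $1$-Lipschitz, $u\ge0$ and $\Delta u\ge\delta^{-2}$ on $\{\delta>0\}$, it gives an extension with
$$
\|R(\l,B)\|\le\frac{C}{\delta(\l)}\exp\Big(C\sup_{|z-\l|\le\delta(\l)/2}u(z)\Big)\qquad(\delta(\l)>0),
$$
where $C$ is absolute. Theorem \ref{converse} is a converse, valid for every $\delta$. It shows that this description is optimal, apart from the constants and the local supremum. In particular, the bound $C/m_A(\l)$ cannot in general be achieved throughout $\C\setminus\sap(A)$.

On a line or a circle there is no exponential loss. Corollary \ref{read} answers the second question with the bound $C/c$, while also achieving $\sigma(B)=\sap(A)$. From it we deduce a positive answer to a question of Batty and Tomilov \cite[Section 4]{BT} (Corollary \ref{hyp}). Theorem \ref{circle} answers the first question with the bound $12/c$, independent of $\|U\|$. The order $1/c$ is optimal. We do not determine the best constant, but it exceeds $1$ (Example \ref{words}).

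The construction of extensions from spaces of holomorphic functions and $\db$-estimates goes back to Putinar \cite{Put} and to Albrecht and Eschmeier \cite{AE}. Subharmonic functions with large Laplacian play a related role in the work of Treil and Wick \cite{TW} on holomorphic left inverses in Hilbert space. Here $X$ is arbitrary, so we apply $L^2$-estimates only to scalar test functions.

\section{Preliminaries}

All spaces are complex, and $X\subseteq Y$ means that $X$ is a closed subspace of $Y$ with the same norm. Closed operators need not be densely defined. We write $R(\l,A)=(\l-A)^{-1}$. The commutant $\{A\}'$ consists of those $U\in\B(X)$ which preserve $D(A)$ and satisfy $AUx=UAx$ there. As in \cite{BG}, an extension $B$ of $A$ is \emph{outer} if $D(B)\cap X=D(A)$. For semigroups and integrated semigroups we refer to \cite[Chapter 3]{ABHN}. The letter $C$ denotes absolute constants, which may change from line to line.

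\begin{definition}
A closed outer extension $B$ of $A$ on $Y\supseteq X$ is a \emph{full extension} if there is an isometric unital algebra homomorphism $\Phi:\{A\}'\to\{B\}'$ such that each $\Phi(U)$ extends $U$, and the following hold.
\begin{enumerate}[\rm(a)]
\item $\sigma(B)\subseteq\sigma(A)$, and $R(\l,B)=\Phi(R(\l,A))$ for $\l\in\rho(A)$.
\item If $A$ is densely defined, so is $B$. If $A\in\B(X)$, then $B=\Phi(A)$.
\item If $A$ generates a $C_0$-semigroup or a $k$-times integrated semigroup $T$, then $B$ generates one of the same kind, namely $\Phi\circ T$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{full}
Let $Z\supseteq X$, and let $(R_\l)_{\l\in\Lambda}$ be a pseudo-resolvent on $Z$, so $R_\l-R_\mu=(\mu-\l)R_\l R_\mu$. Let $\Psi:\{A\}'\to\B(Z)$ be a contractive unital homomorphism such that $\Psi(U)$ extends $U$ and commutes with every $R_\l$. Suppose that, for some $\mu\in\Lambda$ and all $x\in X$, $y\in Z$,
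\begin{equation}\label{graph}
R_\mu y=x\iff x\in D(A)\text{ and }y=(\mu-A)x.
\end{equation}
Then $A$ has a full extension $B$ with $\Lambda\subseteq\rho(B)$ and $\|R(\l,B)\|\le\|R_\l\|$ for $\l\in\Lambda$.
\end{proposition}

\begin{proof}
Let $Y$ be the closed span of the vectors $R_{\l_1}\cdots R_{\l_n}x$ with $n\ge0$, $\l_i\in\Lambda$ and $x\in X$. Put $\Phi(U)=\Psi(U)|_Y$. By \eqref{graph}, $R_\mu$ is injective, so $R_\l|_Y=R(\l,B)$ for a closed operator $B$ on $Y$, and $B$ is an outer extension of $A$. Clearly $\Phi$ is isometric and maps into $\{B\}'$. The domain of $B$ contains $D(A)$ and the spanning vectors with $n\ge1$, so it is dense if $D(A)$ is dense in $X$.

Suppose that $U\in\{A\}'$ has range in $D(A)$. Then $AU\in\{A\}'$, and $R_\mu\Phi(\mu U-AU)=\Phi(U)$ on $X$. Both sides commute with the $R_\l$, so this holds on $Y$. Hence $B\Phi(U)=\Phi(AU)$. Taking $U=R(\l,A)$ gives (a), and taking $U=I$ completes (b).

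By testing on the spanning vectors, we see that $\Phi$ is strongly continuous on bounded sets. So in (c), $\Phi\circ T$ is strongly continuous and $\Phi$ commutes with strong integrals of $T$. Applying $\Phi$ to $R(\l,A)=\l^k\int_0^\infty e^{-\l t}T(t)\,dt$, where $k=0$ for a $C_0$-semigroup, and using (a), we obtain (c).
\end{proof}

For a holomorphic function $h$ of the variable $z$, let
$$
\D_\mu h(z)=\frac{h(\mu)-h(z)}{z-\mu}.
$$
Direct calculation gives
\begin{equation}\label{dq}
\begin{aligned}
\D_\l-\D_\mu&=(\mu-\l)\D_\mu\D_\l, & \D_\mu(zh)&=z\D_\mu h-h(\mu),\\
\D_\mu((\mu-z)h)&=h, & h&=h(\mu)+(\mu-z)\D_\mu h.
\end{aligned}
\end{equation}
Inequalities for Laplacians are meant in the sense of distributions, and plane integrals are taken with respect to area. We need H\"ormander's theorem \cite[Theorem 2.2.1$'$]{Hor} in one variable.

\begin{theorem}\label{hor}
Let $\Omega\subseteq\C$ be open, let $\tau>0$ be continuous on $\Omega$, and let $\varphi$ be subharmonic with $\Delta\varphi\ge4\tau$. If $\int|g|^2\tau^{-1}e^{-\varphi}<\infty$, then $\db v=g$ has a solution with $\int|v|^2e^{-\varphi}\le\int|g|^2\tau^{-1}e^{-\varphi}$.
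\end{theorem}

\section{Lower bounds at a point and on the circle}

The space in our first theorem is that of Arens, as adapted in \cite{BG}. The new point is that closedness of $A$ already gives \eqref{graph}.

\begin{theorem}\label{point}
Let $A$ be closed, with $m_A(0)\ge c>0$. Then $A$ has an invertible full extension $B$ with $\|B^{-1}\|\le c^{-1}$.
\end{theorem}

\begin{proof}
By scaling we may take $c=1$. Let $S$ be the right shift on $\ell_1(X)$. For a finitely supported sequence $g=(g_n)_{n\ge0}$ in $D(A)$, write $Ag=(Ag_n)$. Let $J$ be the closure of the space of all $g-SAg$, and let $Z=\ell_1(X)/J$. Since $\|g_{n-1}\|\le\|g_n-Ag_{n-1}\|+\|g_n\|$, we have
$$
\|x\|\le\|x-g_0\|+\sum_{n\ge1}\|g_n-Ag_{n-1}\|=\|x\mathbf e_0-(g-SAg)\|.
$$
So $x\mapsto x\mathbf e_0+J$ identifies $X$ with a closed subspace of $Z$. The shift induces a contraction $V$ on $Z$ with $VAx=x$ for $x\in D(A)$. The coordinatewise action of $\{A\}'$ induces a homomorphism $\Psi$ commuting with $V$.

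Suppose that $V(f+J)=x\in X$. Then there are $g^k$ with $g^k-SAg^k\to x\mathbf e_0-Sf$. The initial coordinates give $g^k_0\to x$. Let $h^k$ be the left shift of $g^k$. The remaining coordinates give
$$
(h^k-SAh^k)-(Ag^k_0)\mathbf e_0\to-f.
$$
Thus $Ag_0^k\to f+J$ in $Z$. Since $X$ is closed in $Z$ and $A$ is closed, $x\in D(A)$ and $Ax=f+J$. Now apply Proposition \ref{full} with $R_0=-V$.
\end{proof}

The next proof is elementary, and it shows the idea behind Theorem \ref{main}. A holomorphic partition of unity reduces the problem to the lower bounds at individual points, up to an error which is removed by iteration.

\begin{theorem}\label{circle}
Let $U\in\B(X)$ and $0<c\le1$, and suppose that $m_U\ge c$ on $\T$. Then $U$ has a full extension $V$ with $\|V\|=\|U\|$, $\T\subseteq\rho(V)$ and
$$
\|R(\l,V)\|\le12/c\qquad(\l\in\T).
$$
\end{theorem}

\begin{proof}
Let $n=\lceil4/c\rceil\ge4$ and $\Omega=\{e^{-1/n}<|z|<e^{1/n}\}$. Put
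$$
g(z)=\sum_{|k|<n}(n-|k|)z^k,\qquad G=\sum_{|k|<n}(n-|k|)^2=\frac{2n^3+n}3.
$$
For each $2n$-th root of unity $\zeta$, let $p_\zeta(z)=g(z/\zeta)^2/(2nG)$. The constant term of $g^2$ is $G$, so $\sum_\zeta p_\zeta=1$. The coefficients of $(1-z)g(z)$ are $\pm1$ for $1-n\le k\le n$. For $z\in\Omega$, the discrete Parseval identity gives
\begin{align*}
\sum_\zeta|p_\zeta(z)|&=\frac1G\sum_{|k|<n}(n-|k|)^2|z|^{2k}\le\frac1G\sum_{|k|<n}(n-|k|)^2\cosh\frac{2k}n\le1.28,\\
\sum_\zeta|z-\zeta|^2|p_\zeta(z)|&=\frac1G\sum_{k=1-n}^n|z|^{2k}\le\frac{|z|}G\int_{-n}^n|z|^{2s}\,ds\le\frac{e^{1/4}n\sinh2}G\le\frac7{n^2}.
\end{align*}
In the first line we used $\cosh2s\le1+2.77s^2$ for $|s|\le1$, and $\sum_{|k|<n}k^2(n-|k|)^2=(n^5-n)/15$. By the Cauchy--Schwarz inequality, $\sum_\zeta|z-\zeta||p_\zeta(z)|\le3/n\le3c/4$.

By the Hahn--Banach theorem there are maps $L_\zeta:X^*\to X^*$, not necessarily linear, with $(\zeta-U^*)L_\zeta\xi=\xi$ and $\|L_\zeta\xi\|\le\|\xi\|/c$. For $\xi\in X^*$, let
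$$
F(z)=\sum_{m\ge0}\ \sum_{\zeta_0,\dots,\zeta_m}p_{\zeta_m}(z)\Big(\prod_{i<m}(\zeta_i-z)p_{\zeta_i}(z)\Big)L_{\zeta_m}\cdots L_{\zeta_0}\xi.
$$
The $m$-th term has norm at most $1.28c^{-1}(3/4)^m\|\xi\|$ on $\Omega$. So $F$ is holomorphic, with $\|F\|_\infty\le6\|\xi\|/c$. Since $(z-U^*)L_\zeta\eta=\eta-(\zeta-z)L_\zeta\eta$, the series for $(z-U^*)F(z)$ telescopes to $\xi$.

Let $\mathcal S$ be the Banach space of all pairs $(\xi,F)$, where $\xi\in X^*$, $F:\Omega\to X^*$ is bounded and holomorphic, and $(z-U^*)F(z)=\xi$. Give it the norm $\max(\|\xi\|,c\|F\|_\infty/12)$. By the previous paragraph, the pairing $\langle x,(\xi,F)\rangle=\xi(x)$ embeds $X$ isometrically in $Z=\mathcal S^*$. For $W\in\{U\}'$, let $\Psi(W)$ be the adjoint of $(\xi,F)\mapsto(W^*\xi,W^*F)$. For $\mu\in\T$, let $R_\mu$ be the adjoint of $(\xi,F)\mapsto(F(\mu),\D_\mu F)$. The identities
$$
(z-U^*)\D_\mu F=F(\mu),\qquad(\mu-U^*)\D_\mu F=F
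$$
show that this map preserves $\mathcal S$ and that $R_\mu=(\mu-\Psi(U))^{-1}$. The distance from $\mu$ to $\partial\Omega$ is at least $1/(n+1)$, so the maximum principle gives $\|\D_\mu F\|_\infty\le2(n+1)\|F\|_\infty\le12\|F\|_\infty/c$. Hence $\|R_\mu\|\le12/c$, and Proposition \ref{full} applies.
\end{proof}

This implies the conjectured bound $a\|U\|^{b/c}$ when $\|U\|\ge2$. Some such restriction on that formula is needed, as $U=(1+c)I$ shows. In contrast to Theorem \ref{point}, the constant $12$ cannot be replaced by $1$.

\begin{example}\label{words}
Let $0<c\le1$. Let $X$ be the space of bounded functions on the set of finite words in the alphabet $\T$, including the empty word $\emptyset$. Define
$$
(Ux)(\emptyset)=x(\emptyset),\qquad(Ux)(\zeta w)=\zeta x(\zeta w)-cx(w),
$$
where $\zeta w$ is the word $w$ preceded by the letter $\zeta$. Then $((\l-U)x)(\l w)=cx(w)$, so $m_U\ge c$ on $\T$. Suppose that an extension $V$ satisfies $\|R(\l,V)\|\le K/c$ on $\T$.

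Choose conjugate points $\alpha,\beta\in\T$ with $|\alpha-\beta|=c$ and $|\alpha-1|\le2c/3$. For $\l\in\{\alpha,\beta\}$, put $d_\l(\zeta)=\min(|\l-\zeta|,c)$. Let $x_\l(\emptyset)=1$, let $x_\l(\zeta)=-2d_\l(\zeta)/(3(\l-\zeta))$ for letters $\zeta\ne\l$, and let $x_\l$ vanish elsewhere. Let $y$ equal $(d_\alpha-d_\beta)/3$ on one-letter words and $0$ elsewhere, so $\|y\|\le c/3$. The vectors
$$
y_\alpha=(\alpha-U)x_\alpha+y,\qquad y_\beta=(\beta-U)x_\beta-y
$$
both equal $c-(d_\alpha+d_\beta)/3$ on one-letter words, and both have norm at most $2c/3$. Now
$$
x_\alpha+x_\beta=R(\alpha,V)y_\alpha+R(\beta,V)y_\beta+(\alpha-\beta)R(\alpha,V)R(\beta,V)y.
$$
Thus $2\le4K/3+K^2/3$, and so $K\ge\sqrt{10}-2>1.16$.
\end{example}

\section{Removing spectrum with estimates}

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Let $A$ be a closed operator on a Banach space $X$. Let $\delta:\C\to[0,\infty)$ be $1$-Lipschitz with $\delta\le m_A$, and put $\Omega=\{\delta>0\}$. Let $u\ge0$ be subharmonic on $\Omega$ with $\Delta u\ge\delta^{-2}$, and put $u^*(\l)=\sup\{u(z):|z-\l|\le\delta(\l)/2\}$. Then $A$ has a full extension $B$ with $\Omega\subseteq\rho(B)$ and
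$$
\|R(\l,B)\|\le C_0\,\delta(\l)^{-1}\exp(C_0u^*(\l))\qquad(\l\in\Omega).
$$
\end{theorem}

We may assume that $\Omega\ne\emptyset$. Let $0<\ep\le1/100$; its value will be fixed in Lemma \ref{key}, and the constants $C$ in this section do not depend on it. Put
$$
r=\ep\delta,\qquad\varphi=3600\ep^{-2}u,\qquad\text{so that}\quad\Delta\varphi\ge3600r^{-2}.
$$
Choose a maximal family of points $\l_j\in\Omega$ such that the open discs with centres $\l_j$ and radii $r_j/3$ are disjoint, where $r_j=r(\l_j)$. Since $r$ is $\ep$-Lipschitz, the concentric discs of radii $0.7r_j$ cover $\Omega$. Let $Q_j=\{|z-\l_j|<r_j\}$. For $\mu\in\Omega$, let $I(\mu)$ be the set of $j$ such that $Q_j$ meets $\{|z-\mu|\le2r(\mu)\}$. Then $r(\mu)/2\le r_j\le2r(\mu)$ for $j\in I(\mu)$, and $I(\mu)$ has at most $C$ elements, by comparison of areas. Dividing the functions $(1-|z-\l_j|/r_j)_+$ by their sum gives a partition of unity $(\chi_j)$ on $\Omega$, with $\chi_j=0$ off $Q_j$ and $|\nabla\chi_j|\le C/r_j$.

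We measure separation by
$$
\beta(z,w)=\frac{(r(z)+r(w)+|z-w|)^2}{r(z)r(w)}\ge4,\qquad\beta_{jk}=\beta(\l_j,\l_k).
$$
We have $|\nabla_z\log\beta(z,w)|\le3/r(z)$, so $\beta(z,\l_k)$ is comparable to $\beta_{jk}$ on $Q_j$. Integrating $r(z)^{-2}\beta(z,\l_k)^{-2}$ over the disjoint discs gives
\begin{equation}\label{sum}
\sum_j\beta_{jk}^{-2}\le C\int_\C\frac{r_k^2}{(r_k+|z-\l_k|)^4}\le C.
\end{equation}
For $\mu\in\Omega$, put $s_j(\mu)=r(\mu)+|\l_j-\mu|$. From the definitions,
\begin{equation}\label{ratio}
r_k+|\l_k-\l_j|\le\beta_{jk}r_j,\qquad r_j\le s_j(\mu),\qquad s_k(\mu)\le\beta_{jk}s_j(\mu).
\end{equation}

Let $P$ be the orthogonal projection of $L^2(\Omega,e^{-\varphi})$ onto its closed subspace $\mathcal H$ of holomorphic functions. The following estimate is of a known type, due to Delin \cite{Del} and Berndtsson \cite{Ber}. We include a short proof, since $\varphi$ need not be smooth. The norms are those of $L^2(\Omega,e^{-\varphi})$.

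\begin{lemma}\label{agmon}
Let $v$ be Lipschitz with compact support in $\Omega$. Let $\psi:\Omega\to\R$ be locally Lipschitz and bounded above, with $|\nabla\psi|\le15/r$. Then $\|e^\psi(v-Pv)\|\le\|e^\psi r\,\db v\|$.
\end{lemma}

\begin{proof}
Replacing $\psi$ by $\max(\psi,-t)$ for large $t$, we may assume that $\psi$ is bounded. Theorem \ref{hor} gives $\|a-Pa\|\le\|r\db a\|/30$ for every locally Lipschitz $a\in L^2(\Omega,e^{-\varphi})$. Take $a=e^\psi(v-Pv)$. Since $|\db\psi|=|\nabla\psi|/2$,
$$
\|a-Pa\|\le\tfrac14\|a\|+\tfrac1{30}\|e^\psi r\,\db v\|.
$$
The operator $h\mapsto P(e^{-\psi}h)$ is positive and bounded below on $\mathcal H$. So there is $h\in\mathcal H$ such that $b=e^{-\psi}h$ satisfies $Pb=Pa$. As above, $\|b-Pb\|\le\|b\|/4$, and hence $\|b-Pb\|\le\|Pa\|/3$. Moreover $\langle a,b\rangle=\langle v-Pv,h\rangle=0$. Therefore $\|Pa\|^2=\langle a,Pb-b\rangle\le\|a\|\,\|Pa\|/3$, so $\|Pa\|\le\|a\|/3$. Adding this to the displayed inequality gives the result.
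\end{proof}

For $h$ holomorphic on $\Omega$, define
$$
q_j(h)=\frac1{r_j}\Big(\int_{Q_j}|h|^2e^{-\varphi}\Big)^{1/2},\qquad\pi_jh=P(\chi_jh).
$$
Since $\varphi\ge0$, we have $q_j(1)\le2$.

\begin{lemma}\label{dec}
For every holomorphic $h$, $q_k(\pi_jh)\le C\beta_{jk}^{-4}q_j(h)$. If $\sup_jq_j(h)<\infty$, then $q_k\big(h-\sum_{j\le n}\pi_jh\big)\to0$ as $n\to\infty$, for each $k$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{agmon} with $\psi=-5\log\beta(\cdot,\l_k)$. For $v=\chi_jh$ it gives
$$
r_kq_k(v-Pv)\le C\beta_{jk}^{-5}r_jq_j(h).
$$
The function $v$ itself obeys the same bound, since $\beta_{jk}\le C$ when $Q_j$ meets $Q_k$. As $r_j\le\beta_{jk}r_k$, the first assertion follows. Now take $v=\sum_{j\le n}\chi_jh$. Then $\db v=-h\sum_{j>n}\db\chi_j$, so $q_k(v-Pv)\le C\sum_{j>n}\beta_{jk}^{-4}q_j(h)\to0$ by \eqref{sum}. Finally, $v=h$ on $Q_k$ for large $n$.
\end{proof}

Fix $\mu_0\in\Omega$ and write $s_j=s_j(\mu_0)$. For $m=0,1,2$, let
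$$
\M_m=\{h\text{ holomorphic on }\Omega:\ \sup\nolimits_js_j^mq_j(h)<\infty\}.
$$
These spaces do not depend on $\mu_0$. We have $\M_2\subseteq\M_1\subseteq\M_0$, $1\in\M_0$ and $z\M_{m+1}\subseteq\M_m$. By Lemma \ref{dec}, \eqref{sum} and \eqref{ratio}, each $\pi_j$ maps into $\M_2$. Also, for $h\in\M_m$ with $m\le1$, the sums $h_n=\sum_{j\le n}\pi_jh$ satisfy
\begin{equation}\label{conv}
\sup_{n,k}s_k^mq_k(h_n)<\infty,\qquad\lim_nq_k(h-h_n)=0\quad\text{for each }k.
\end{equation}

Let $m\in\{0,1\}$. We say that a linear map $g:\M_m\to X$ is \emph{dominated} by a non-negative sequence $(b_j)$ if $\|g(h)\|\le\sum_jb_jq_j(h)$ for all $h\in\M_m$. It is \emph{admissible} if this holds with $\sum_jb_js_j^{-m}<\infty$. In that case \eqref{conv} and dominated convergence give
\begin{equation}\label{exp}
g(h)=\sum_jg(\pi_jh)\qquad(h\in\M_m).
\end{equation}
Let $\E$ be the space of linear maps $f:\M_1\to X$ which are dominated by $(a_jr_j)$ for some summable $(a_j)$, and let $\|f\|$ be the infimum of $\sum a_j$. Absolutely convergent series converge in $\E$, so it is a Banach space. Its elements are admissible, because $r_j\le s_j$.

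One should think of the map $h\mapsto h(\l)x$ as the vector $R(\l,B)x$ which is to be adjoined to $X$. The next lemma is the only place where the lower bound for $A$ is used.

\begin{lemma}\label{key}
For a suitable absolute choice of $\ep$, the following holds. Let $f\in\E$, let $g:\M_1\to X$ be admissible, and suppose that
\begin{equation}\label{rel}
g(h)\in D(A),\qquad g(zh)-Ag(h)=f(h)
\end{equation}
for all $h\in\M_2$. Then $g$ extends to a linear map on $\M_0$ which is dominated by a sequence with sum at most $\|f\|$, and \eqref{rel} then holds for all $h\in\M_1$.
\end{lemma}

\begin{proof}
Let $N_j$ be the least constant such that $\|g(\pi_jh)\|\le N_jq_j(h)$ for all holomorphic $h$. Let $(b_k)$ dominate $g$, with $\sum b_k/s_k<\infty$. Then $N_j\le C\sum_k\beta_{jk}^{-4}b_k$, so $\sum N_j/s_j<\infty$ by \eqref{sum} and \eqref{ratio}. By \eqref{exp}, $(N_j)$ dominates $g$.

Let $(a_kr_k)$ dominate $f$. Since $m_A(\l_j)\ge r_j/\ep$, \eqref{rel} gives
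$$
\frac{r_j}\ep\|g(\pi_jh)\|\le\|(\l_j-A)g(\pi_jh)\|\le\|f(\pi_jh)\|+\|g((z-\l_j)\pi_jh)\|.
$$
By Lemma \ref{dec} and \eqref{ratio}, both $r_kq_k(\pi_jh)$ and $q_k((z-\l_j)\pi_jh)$ are at most $Cr_j\beta_{jk}^{-3}q_j(h)$. Hence
$$
N_j\le C\ep\sum_k\beta_{jk}^{-3}(a_k+N_k).
$$
For $t>0$, put $t_j=\min(1,t/s_j)$. Then $t_j\le\beta_{jk}t_k$ and $\sum t_jN_j<\infty$. Multiplying by $t_j$ and using \eqref{sum}, we get
$$
\sum_jt_jN_j\le C_1\ep\sum_kt_k(a_k+N_k),
$$
with $C_1$ absolute. Fix $\ep\le1/100$ with $C_1\ep\le1/2$. Then $\sum t_jN_j\le\sum a_k$. Letting $t\to\infty$ and taking the infimum over $(a_k)$ gives $\sum N_j\le\|f\|$.

The series in \eqref{exp} now extends $g$ to $\M_0$, and the extension is dominated by $(N_j)$. For $h\in\M_1$ we have $h_n\in\M_2$, and \eqref{conv} gives $g(h_n)\to g(h)$, $g(zh_n)\to g(zh)$ and $f(h_n)\to f(h)$. Since $A$ is closed, \eqref{rel} holds for $h$.
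\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Give $X\oplus\E$ the norm $\|x\|+2\|f\|$. Let $J$ be the space of all pairs $(-g(1),f)$, where $f\in\E$, $g:\M_0\to X$ is admissible, and \eqref{rel} holds for all $h\in\M_1$. By Lemma \ref{key} and \eqref{exp}, such a $g$ is dominated by a sequence with sum at most $\|f\|$. This has two consequences. First, given an absolutely convergent series in $J$, we may sum the corresponding maps $g$; as $A$ is closed, the sum of the series lies in $J$. So $J$ is closed. Second, $\|g(1)\|\le2\|f\|$, so $x\mapsto(x,0)+J$ embeds $X$ isometrically in $Z=(X\oplus\E)/J$. For $U\in\{A\}'$, the map $(x,f)\mapsto(Ux,U\circ f)$ preserves $J$. This defines a contractive unital homomorphism $\Psi$.

Next we define the pseudo-resolvent. Let $\mu\in\Omega$, and put
$$
K_\mu=\exp(1800\ep^{-2}u^*(\mu)),\qquad p(h)=K_\mu\sum_{j\in I(\mu)}q_j(h).
$$
The mean value inequality gives $|h(z)|\le Cp(h)$ for $|z-\mu|\le r(\mu)$. Using the maximum principle inside that disc, we obtain
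$$
|\D_\mu h(z)|\le C\,\frac{p(h)+|h(z)|}{r(\mu)+|z-\mu|}\qquad(z\in\Omega).
$$
On $Q_k$ the denominator is at least $s_k(\mu)/3$. Since $q_k(1)\le2$, it follows that
\begin{equation}\label{dmu}
q_k(\D_\mu h)\le C\,\frac{p(h)+q_k(h)}{s_k(\mu)}.
\end{equation}
In particular $\D_\mu$ maps $\M_0$ into $\M_1$. Define
$$
R_\mu(x,f)=(0,f_\mu),\qquad f_\mu(h)=h(\mu)x+f(\D_\mu h)\quad(h\in\M_1).
$$
Let $(a_kr_k)$ dominate $f$. Since $s_k(\mu)\ge\max(r_k,r(\mu))$, \eqref{dmu} gives
$$
\|f_\mu(h)\|\le C\Big(\|x\|+\sum_ka_k\Big)p(h)+\frac C{r(\mu)}\sum_ka_kr_kq_k(h).
$$
Thus $f_\mu\in\E$ and $\|R_\mu\|\le CK_\mu/r(\mu)$, which is an estimate of the required form. By \eqref{dq}, the $R_\mu$ form a pseudo-resolvent, and they commute with the action of $\{A\}'$.

Let $(-g(1),f)\in J$, and put $g_1=g\circ\D_\mu$. By \eqref{dmu}, $g_1$ is admissible on $\M_0$. Moreover $g_1(1)=0$ and, by \eqref{dq},
$$
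g_1(zh)-Ag_1(h)=f(\D_\mu h)-h(\mu)g(1)\qquad(h\in\M_1).
$$
So $R_\mu$ preserves $J$, and it acts on $Z$.

It remains to verify \eqref{graph}. For $x\in D(A)$, the choice $g(h)=h(\mu)x$ shows that $R_\mu(\mu-A)x=x$ in $Z$. Conversely, let $y=(x,f)+J$ and suppose that $R_\mu y=x_0\in X$. Then there is an admissible $g$ on $\M_0$ with $g(1)=x_0$ and
\begin{equation}\label{last}
g(zh)-Ag(h)=f_\mu(h)\qquad(h\in\M_1).
\end{equation}
The map $g_2(h)=g((\mu-z)h)$ is admissible on $\M_1$. Since $f_\mu((\mu-z)h)=f(h)$, the pair $g_2,f$ satisfies \eqref{rel} on $\M_2$. By Lemma \ref{key}, $g_2$ extends to $\M_0$ and $(-g_2(1),f)\in J$. Hence $y\in X$.

We may therefore repeat the argument with $y=x$ and $f=0$. Lemma \ref{key} now gives $g_2=0$, so
$$
g(h)=h(\mu)g(1)+g_2(\D_\mu h)=h(\mu)x_0\qquad(h\in\M_0).
$$
By Lemma \ref{dec}, $\sum_j\pi_j1=1$ pointwise, so some $h\in\M_1$ has $h(\mu)\ne0$. For this $h$, \eqref{last} shows that $x_0\in D(A)$ and $(\mu-A)x_0=y$. Proposition \ref{full} completes the proof.
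\end{proof}

\section{Lower bounds on the imaginary axis}

A suitable choice of $u$ gives Read's theorem for all closed operators. The same extension can be made to answer \cite[Open Question 4.4]{BG}.

\begin{corollary}\label{read}
Every closed operator $A$ has a full extension $B$ with $\sigma(B)=\sap(A)$. If $m_A\ge c>0$ on $i\R$, then $B$ can be chosen so that also
$$
\|R(is,B)\|\le C/c\qquad(s\in\R),
$$
where $C$ is absolute. If $A$ generates a $C_0$-semigroup $T$, then $B$ generates a $C_0$-semigroup $S$ with $\|S(t)\|=\|T(t)\|$ for all $t\ge0$.
\end{corollary}

\begin{proof}
Take $c=1$ for the first assertion. Let $\delta=\min(m_A,c)$, so that $\Omega=\C\setminus\sap(A)$. The function $p_0(\l)=\log^+\big(c/(2\operatorname{dist}(\l,\sap(A)))\big)$ is continuous and subharmonic on $\Omega$. Write $\l=x+iy$. For the first and second assertions, respectively, put
\begin{alignat*}{2}
p&=p_0+1+|\l|^2, &\qquad F&=\Omega;\\
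p&=p_0+(|x|-c/2)_+^2(1+y^2), & F&=\{\l\in\Omega:|x|\ge3c/4\}.
\end{alignat*}
In each case $p-p_0$ is separately convex in $x$ and $y$, so $p$ is subharmonic. Moreover $p>0$ and $\Delta p\ge2$ near $F$, and the sets $F_n=\{\l\in F:p(\l)\le n+1\}$ are compact. Choose $c_n\ge0$ with $c_n\ge\delta^{-2}$ on $F_n$. The locally finite sum $v=\sum_{n\ge0}c_n(p-n)_+$ is non-negative and subharmonic, and $\Delta v\ge\delta^{-2}$ near $F$.

In the first case, apply Theorem \ref{main} with $u=v$. In the second case, $\delta\ge c-|x|$. So $\delta\ge c/4$ on $\Omega\setminus F$, and $v=0$ for $|x|\le c/2$. Hence $u=v+8x^2/c^2$ satisfies $\Delta u\ge\delta^{-2}$ on $\Omega$, and $u^*(is)\le2$. Since $\delta(is)=c$, Theorem \ref{main} gives the estimate. The last assertion holds for any full extension.
\end{proof}

A $C_0$-semigroup is \emph{hyperbolic} if it is the direct sum of an exponentially stable semigroup and a semigroup of invertible operators with exponentially decaying inverses. The next result answers the question from \cite[Section 4]{BT}, as it is stated in \cite[Section 4]{BG}. The passage from a bounded resolvent to a Green's function is a standard device; compare \cite{KV}.

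\begin{corollary}\label{hyp}
Let $A$ generate a $C_0$-semigroup $T$ on $X$, and suppose that $m_A\ge c>0$ on $i\R$. Then there are a hyperbolic $C_0$-semigroup $H$ on a Banach space $Z$ and a continuous linear injection $\pi:X\to Z$ such that $\pi T(t)=H(t)\pi$ for $t\ge0$.
\end{corollary}

\begin{proof}
By Corollary \ref{read} and the Neumann series, we may assume that $R(\l,A)$ exists and is bounded for $|\Re\l|\le2\eta$, for some $\eta>0$. Take $\nu>\omega>2\eta$, with $\omega$ greater than the growth bound of $T$. For $a\in[-2\eta,2\eta]\cup\{\omega\}$, put
$$
G_a(t)=\frac1{2\pi i}\int_{\Re\l=a}\frac{e^{\l t}}{(\nu-\l)^2}R(\l,A)\,d\l\qquad(t\in\R).
$$
Then $G_a$ is continuous, $\|G_a(t)\|=O(e^{at})$, and $G_a=G_0$ for $|a|\le2\eta$. Laplace inversion gives $G_\omega(t)=T(t)R(\nu,A)^2$ for $t\ge0$. Let $E=G_\omega-G_0$. For $s\ge0$,
$$
e^{\l s}R(\l,A)-R(\l,A)T(s)=\int_0^se^{\l(s-t)}T(t)\,dt,
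$$
and the right side is entire and bounded on vertical strips. By Cauchy's theorem, $E(t+s)=E(t)T(s)$ for $t\in\R$. Hence also $G_0(t+s)=G_0(t)T(s)$ for $t\ge0$.

Let $Z$ consist of the pairs of continuous functions $f_1:[0,\infty)\to X$ and $f_2:\R\to X$ such that $e^{\eta t}f_1(t)$ and $f_2(t)/\max(e^{\eta t},e^{2\omega t})$ vanish at infinity. Give it the corresponding supremum norm, and let $H$ be the left translation semigroup. On the first summand $\|H(s)\|\le e^{-\eta s}$, and on the second $\|H(s)^{-1}\|\le e^{-\eta s}$. The map $\pi x=(G_0(\cdot)x,E(\cdot)x)$ is bounded and intertwines $T$ and $H$. It is injective because $G_0(0)+E(0)=R(\nu,A)^2$.
\end{proof}

\section{Unavoidable growth of resolvents}

We now show that the differential inequality in Theorem \ref{main} is forced by the problem, for every $\delta$, even when $X$ is a Hilbert space and the commutant is ignored.

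\begin{theorem}\label{converse}
There are absolute constants $\kappa\in(0,1)$ and $C$ with the following property. Let $\delta:\C\to[0,\infty)$ be $1$-Lipschitz, with $\Omega=\{\delta>0\}$ non-empty. Then there is a closed operator $A$ on a Hilbert space $X$ such that
\begin{enumerate}[\rm(a)]
\item $m_A\ge\kappa\delta$, and $\|A\|\le\sup_\Omega|z|$ if $\Omega$ is bounded;
\item if $B$ is any extension of $A$ to a Banach space $Y\supseteq X$ with $\Omega\subseteq\rho(B)$, then there is a subharmonic $u\ge0$ on $\Omega$ with $\Delta u\ge\delta^{-2}$ and
$$
e^{u(\l)}\le C\big(1+\delta(\l)\|R(\l,B)\|\big)\qquad(\l\in\Omega).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Poisson's equation is solvable on every open set, so there is a continuous real function $\varphi$ on $\Omega$ with $\Delta\varphi=12\delta^{-2}$. Let $X$ be the space of holomorphic functions in $L^2(\Omega,e^{-\varphi})$. Let $A$ be multiplication by $z$, with its maximal domain.

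Fix $\l\in\Omega$, and let $Q=\{|z-\l|<\delta(\l)/2\}$. On $Q$ we have $0\le\Delta\varphi\le48\delta(\l)^{-2}$. Subtracting the Green potential, we find a holomorphic $h$ on $Q$ with $|\varphi-2\Re h|\le3$. Taylor expansion shows that $\int_Q|z-\l|^2|F|^2\ge\frac18\delta(\l)^2\int_Q|F|^2$ for holomorphic $F$. Applying this to $F=fe^{-h}$ for $f\in D(A)$, and using $|z-\l|\ge\delta(\l)/2$ off $Q$, we obtain (a).

Let $k(\l)$ be the norm of evaluation at $\l$ on $X$. We claim that
\begin{equation}\label{kernel}
C^{-1}e^{\varphi(\l)/2}\le\delta(\l)k(\l)\le Ce^{\varphi(\l)/2}.
\end{equation}
The upper bound is the mean value inequality for $fe^{-h}$. For the lower bound, put $\ell_\l(z)=\log(\delta(\l)^2+|z-\l|^2)$. The Lipschitz condition gives
\begin{equation}\label{ell}
\delta^2\le2e^{\ell_\l},\qquad\Delta\ell_\l\le4e^{-\ell_\l}\le8\delta^{-2}.
\end{equation}
So the weight $\varphi+\log|z-\l|^2-\ell_\l$ has Laplacian at least $4\delta^{-2}$. Let $\theta$ be a smooth cut-off function supported in $Q$, equal to $1$ for $|z-\l|\le\delta(\l)/4$, with $|\nabla\theta|\le C/\delta(\l)$. Theorem \ref{hor} gives $v$ with $\db v=e^h\db\theta$ and
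$$
\int_\Omega|v|^2\Big(1+\frac{\delta(\l)^2}{|z-\l|^2}\Big)e^{-\varphi}\le C\delta(\l)^2.
$$
As $v$ is holomorphic near $\l$, this forces $v(\l)=0$. Thus $f=\theta e^h-v\in X$ has $f(\l)=e^{h(\l)}$ and $\|f\|\le C\delta(\l)$, which proves \eqref{kernel}.

Now let $B$ be as in (b), and let $\mu\in\Omega$. Choose $\xi\in Y^*$ of norm one with $\xi(f)=f(\mu)/k(\mu)$ for $f\in X$. The functional $f\mapsto\xi(f+(\mu-\l)R(\l,B)f)$ on $X$ annihilates the range of $\l-A$, which is $\{f\in X:f(\l)=0\}$. It therefore has the form $f\mapsto\gamma_\mu(\l)f(\l)$. The function $\gamma_\mu$ is holomorphic on $\Omega$, and
$$
\gamma_\mu(\mu)=1/k(\mu),\qquad|\gamma_\mu(\l)|k(\l)\le1+|\l-\mu|\,\|R(\l,B)\|.
$$
Put $v_\mu=\log|\gamma_\mu|+(\varphi-\ell_\mu)/2$. By \eqref{kernel} and \eqref{ell}, $v_\mu(\mu)\ge-C$ and
$$
e^{v_\mu(\l)}\le C\delta(\l)e^{-\ell_\mu(\l)/2}\big(1+|\l-\mu|\,\|R(\l,B)\|\big)\le C\big(1+\delta(\l)\|R(\l,B)\|\big).
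$$
By \eqref{ell} again, $v_\mu-\varphi/12$ is subharmonic, or identically $-\infty$, on each component of $\Omega$. Let $u$ be the upper semicontinuous regularisation of $\sup_\mu v_\mu$, plus a sufficiently large absolute constant. Then $u\ge0$, the required upper bound holds, and $u-\varphi/12$ is subharmonic. So $\Delta u\ge\delta^{-2}$.
\end{proof}

\begin{example}
(a) Suppose that $m_A\ge c$ on all of $\C$. Theorem \ref{main}, with $\delta=c$ and $u=|\l|^2/(4c^2)$, gives an extension with empty spectrum and
$$
\|R(\l,B)\|\le Cc^{-1}\exp(C|\l|^2/c^2)\qquad(\l\in\C).
$$
Conversely, take $\delta=c/\kappa$ in Theorem \ref{converse}. Then $u-\kappa^2|\l|^2/(4c^2)$ is subharmonic and $u(0)\ge0$. So every extension of that operator with empty spectrum satisfies
\begin{equation}\label{gauss}
\max_{|\l|=t}\|R(\l,B)\|\ge\frac\kappa c\Big(C^{-1}\exp\frac{\kappa^2t^2}{4c^2}-1\Big)\qquad(t>0).
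\end{equation}
Thus Gaussian growth is the correct rate.

(b) Let $0<c\le\kappa$, and take $\delta(\l)=\min(c/\kappa,(2-|\l|)_+)$ in Theorem \ref{converse}. We obtain $A$ with $\|A\|\le2$, $m_A\ge c$ on the closed unit disc, and $\sap(A)\cap\{|\l|<2\}=\emptyset$. Every extension $B$ with $\sigma(B)=\sap(A)$ satisfies \eqref{gauss} for $t=1$. So, in contrast to Corollary \ref{read}, one cannot add the conclusion $\sigma(V)=\sap(U)$ to Theorem \ref{circle}, even with a bound of the form $a\|U\|^{b/c}$.
\end{example}

Our methods leave two points unsettled.

\begin{question}
The best constant in Theorem \ref{circle} lies between $\sqrt{10}-2$ and $12$. What is its value? When $X$ is a Hilbert space, can the resolvent bound $C/c$ be achieved by an extension on a Hilbert space?
\end{question}

\end{document}
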